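\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Rigid singularities of Nakano semipositive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a singular hermitian metric which is Nakano semipositive in the sense of optimal $L^2$ estimates need not be a limit of smooth metrics with Nakano curvature bounded below, even locally and even if its singularity is isolated. The reason is that certain poles in codimension four persist under every small Nakano semipositive perturbation. For metrics defined by generic bundle morphisms, these poles are the only obstruction. We also show that increasing approximation fails in every dimension and every rank greater than one.
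\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$ be a domain and $E=D\times\C^r$. A singular hermitian metric on $E$ is a measurable matrix function $h$ which is finite and positive definite almost everywhere. Throughout the paper we write
\[
 |u|_h^2=u^*hu,\qquad g=h^{-1},\qquad \varphi=\log\det g .
\]
The metric is Griffiths semipositive if $\log(\xi g\xi^*)$ is plurisubharmonic for every local holomorphic row vector $\xi$. Its curvature need not have measure coefficients \cite{raufi}, so Nakano positivity has to be defined indirectly. One way is suggested by the following theorem.

\begin{theorem}[H\"ormander, Demailly \cite{dem82}; Deng--Ning--Wang--Zhou \cite{dnwz}]\label{thm:dnwz}
A smooth metric $h$ is Nakano semipositive if and only if it has the following property. For every Stein open set $U\subset D$ with a K\"ahler form $\omega$, every smooth strictly plurisubharmonic function $\psi$ on $U$, and every $\bar\partial$-closed $E$-valued $(n,1)$-form $f$, the equation $\bar\partial u=f$ has a solution with
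\begin{equation}\label{equ:hormander}
 \int_U|u|^2_{h}e^{-\psi}dV_\omega\leqslant
 \int_U\big\langle[i\partial\bar\partial\psi,\Lambda_\omega]^{-1}f,f\big\rangle_{h}e^{-\psi}dV_\omega ,
\end{equation}
provided the right-hand side is finite.
\end{theorem}

Following Inayama \cite{inayama}, a singular metric is called \emph{Nakano semipositive} if it is Griffiths semipositive and has the property in Theorem \ref{thm:dnwz}. The other way, taken by de Cataldo \cite{cataldo}, Lempert \cite{lempert} and Guan--Mi--Yuan \cite{gmy}, is to require an increasing approximation by $C^2$ metrics with a lower bound on the Nakano curvature.

The converse $L^2$ theory aims to recover geometric positivity from estimates. For scalar weights, Li--Meng--Ning--Zhou \cite{lmnz1,lmnz2} recently recovered plurisubharmonicity from Skoda's division theorem \cite{skoda}, and a plurisubharmonic weight is regularized by convolution. For singular metrics of higher rank, the corresponding problem is whether \eqref{equ:hormander} recovers an approximation by smooth Nakano positive metrics. This was asked by Inayama \cite[Section 7]{inayama}, and the comparison of the two approaches is the first problem listed by Inayama--Matsumura \cite{im}. Increasing approximation is known to imply \eqref{equ:hormander} \cite{inayama,lxyz,im}. Convolution regularizes Griffiths semipositive, Nakano seminegative and dual Nakano semipositive metrics \cite{bp,raufi,lz}, but it does not preserve Nakano semipositivity \cite{lxyz}.

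We show that no other procedure can succeed, even under the following weak requirements.

\begin{definition}\label{def:smoothable}
We write $h_\nu\to h$ if $h_\nu^{-1}\to h^{-1}$ in $L^1_{\mathrm{loc}}$. We say that $h$ is \emph{smoothable} at $x_0$ if, on some neighborhood of $x_0$, there are smooth metrics $h_\nu\to h$ and a constant $C$ such that every $h_\nu e^{-C|x|^2}$ is Nakano semipositive. If moreover $h_\nu\leqslant h$ almost everywhere, we say that $h$ is \emph{smoothable from below}.
\end{definition}

A metric which is semipositive in the sense of \cite{cataldo}, \cite{lempert} or \cite{gmy} is smoothable from below at every point.

Our examples are of a very simple kind. Let $F=D\times\C^r$ carry a smooth Nakano semipositive metric $H$, for instance the flat one. Let $A:F\to E$ be holomorphic with $\det A\not\equiv0$, and set
\[
 |u|_{h_A}=|A^{-1}u|_H,\qquad\text{so that}\qquad h_A^{-1}=AH^{-1}A^* .
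\]
Then $h_A$ is Nakano semipositive by Lemma \ref{lem:removal} below. For flat $H$ it is the metric induced by $r$ holomorphic sections, as studied in \cite{hosono}. If $A(x_0)$ has corank $k$, then in suitable holomorphic frames $A=Z\oplus\Id_{r-k}$ near $x_0$, where $Z$ is a $k\times k$ matrix vanishing at $x_0$. We call $A$ \emph{generic} at $x_0$ if $Z$ is a submersion there, that is, if $A$ is transverse to the manifold of matrices of corank $k$.

Our main result is the following rigidity theorem. Lelong numbers are normalized so that $\log|x|$ has Lelong number $1$ at the origin.

\begin{theorem}\label{thm:rigid}
Assume that $A$ is generic and of corank $2$ at $x_0$. Let $h_\nu\to h_A$ be singular metrics near $x_0$ such that $h_\nu e^{-C|x|^2}$ is Nakano semipositive for a fixed $C$. Then, for every neighborhood $V$ of $x_0$ and all large $\nu$, there is a non-empty locally closed complex submanifold of $V$ of codimension $4$ at every point of which $-\log\det h_\nu$ has Lelong number at least $4$.
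\end{theorem}

The locus where $A$ has corank $2$ has codimension $4$, and $-\log\det h_A$ has Lelong number exactly $4$ along it. Thus a perturbation may move this pole but cannot weaken it. In particular, among the Nakano semipositive metrics near $x_0$, those having poles form a set with non-empty interior. For line bundles, and for Griffiths semipositive metrics, the smooth metrics are locally dense.

For generic morphisms there is no other obstruction.

\begin{theorem}\label{thm:criterion}
If $A$ is generic at $x_0$, the following conditions are equivalent:
\begin{enumerate}[1.]
\item $h_A$ is smoothable at $x_0$;
\item near $x_0$, $h_A$ is a limit of smooth Nakano semipositive metrics;
\item $\dim\ker A(x_0)\leqslant1$.
\end{enumerate}
If $n\leqslant3$, the second condition holds for every $A$.
\end{theorem}

Hence non-smoothable Nakano semipositive metrics exist for all $n\geqslant4$ and $r\geqslant2$. The basic example is $|u|_h=|Z^{-1}u|$ on the space $\C^4$ of $2\times2$ matrices $Z$. Since rigidity is an open condition, it also yields isolated singularities. Here and below, $|Z|$ is the Hilbert--Schmidt norm.

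\begin{corollary}\label{cor:isolated}
Let $\delta>0$ be small enough, let $N\geqslant4/\delta^2$, and put $G=ZZ^*+|Z|^{2N}\Id$. The metric $G^{-1}(\det G)^{-\delta}$ on $\C^4\times\C^2$ is Nakano semipositive and is real analytic outside the origin. It is not smoothable at the origin.
\end{corollary}

For approximation from below there is a further obstruction, which is already visible in codimension one.

\begin{theorem}\label{thm:monotone}
Let $S\ni x_0$ be a complex submanifold on which $A$ has constant rank. If $h_A$ is smoothable from below at $x_0$, then the orthogonal complement of $\ker A$ in $(F,H)|_S$ is a holomorphic subbundle near $x_0$. In particular, for $H=\Id$ and
\begin{equation}\label{equ:example}
 A=\begin{bmatrix}1&x_1\\0&x_2\end{bmatrix}\oplus\Id_{r-2},
\end{equation}
the metric $h_A$ is not smoothable from below at any point of $\{x_2=0\}$.
\end{theorem}

When $n=1$ or $r=1$, Nakano and Griffiths positivity coincide and convolution applies. Inayama's question on increasing approximation therefore has an affirmative answer in exactly these cases. By Theorems \ref{thm:criterion} and \ref{thm:monotone}, increasing limits of smooth Nakano semipositive metrics, arbitrary limits of such metrics, and Nakano semipositive singular metrics form three different classes. The wider definition in \cite{im} allows the approximating metrics to be singular along analytic sets, and all our examples satisfy it. Our results show that those analytic sets cannot be dispensed with.

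Section \ref{sec:prelim} collects the results that we quote. Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid}. In Section \ref{sec:smoothing} we construct smoothings in corank one and deduce Theorem \ref{thm:criterion} and Corollary \ref{cor:isolated}. Section \ref{sec:division} derives Theorem \ref{thm:monotone} from a relation between optimal $L^2$ extension and division.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singular hermitian metrics}

We denote the adjugate of a square matrix $M$ by $M^\sharp$, so that $MM^\sharp=(\det M)\Id$, and its operator norm by $\|M\|$.

Let $h$ be Griffiths semipositive. We use the following standard facts, see \cite{bp,raufi} and \cite[Section 2]{lxyz}. The matrix $g$ is defined everywhere and is locally bounded. Its convolutions with a radial kernel decrease to $g$, and their inverses are smooth Griffiths semipositive metrics. The function $\varphi$ is plurisubharmonic. So is $u^*g^\sharp u$ for holomorphic $u$, because $g^\sharp$ is the metric induced on $\Lambda^{r-1}E^*$.

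If $h_\nu\to h$ are Griffiths semipositive, the mean value inequality shows that the $g_\nu$ are locally uniformly bounded. Compactness of families of plurisubharmonic functions then gives $\varphi_\nu\to\varphi$ in $L^1_{\mathrm{loc}}$.

Nakano semipositivity is invariant under holomorphic changes of coordinates and frames. It is preserved by multiplication by $e^{-\psi}$ when $\psi$ is smooth and plurisubharmonic. The next lemma is well known, see for instance \cite{im}.

\begin{lemma}\label{lem:removal}
Suppose that $h$ is Griffiths semipositive, and that it is smooth and Nakano semipositive outside the zero set $X$ of a non-zero holomorphic function. Then $h$ is Nakano semipositive.
\end{lemma}

\begin{proof}
Solve $\bar\partial u=f$ with the estimate \eqref{equ:hormander} on the Stein manifold $U\setminus X$. Since $h$ is locally bounded below, $u$ and $f$ have locally square integrable coefficients on $U$. The equation extends across $X$ by \cite[Lemme 6.9]{dem82}.
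\end{proof}

\subsection{Extension and semicontinuity theorems}

The main tool is the Ohsawa--Takegoshi theorem \cite{ot} in the following form.

\begin{theorem}[Liu--Xiao--Yang--Zhou {\cite[Theorem 1.3]{lxyz}}]\label{thm:ot}
Let $h$ be a Nakano semipositive singular metric over a pseudoconvex domain $\Omega\subset\C^n$. Let $\sigma\in\mathcal O(\Omega)^{\oplus k}$ satisfy $|\sigma|\leqslant e^{-1}$ on $\Omega$ and $d\sigma_1\wedge\cdots\wedge d\sigma_k\ne0$ on $S=\{\sigma=0\}$. Assume that $\varphi\not\equiv-\infty$ on each component of $S$. Then every holomorphic section $v$ on $S$ for which the right-hand side below is finite has a holomorphic extension $u$ with
\[
 \int_\Omega\frac{|u|_h^2}{|\sigma|^{2k}(\log|\sigma|^2)^2}\,dV
 \leqslant C_k\int_S\frac{|v|_h^2}{|d\sigma_1\wedge\cdots\wedge d\sigma_k|^2}\,dV_S ,
\]
where $C_k$ depends only on $k$.
\end{theorem}

The denominator on the left is bounded, so it may be omitted. By convolution, Montel's theorem and Fatou's lemma, the theorem also applies in two further situations:
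\begin{enumerate}[a)]
\item to $he^{-\psi}$, if $\Omega$ is bounded and $\psi$ is plurisubharmonic near $\overline\Omega$;
\item to a metric which is Griffiths semipositive near a closed disc in $\C$.
\end{enumerate}
In Section \ref{sec:division} we need the optimal constant, for smooth metrics only.

\begin{theorem}[Guan--Zhou {\cite[Section 2]{gz}}]\label{thm:gz}
Let $S\subset\C^{n-k}$ be a ball and $B_t\subset\C^k$ the ball of radius $t$ about $0$. Let $h$ be smooth and Nakano semipositive over $S\times B_t$. Every square integrable holomorphic section $v$ on $S\times\{0\}$ has a holomorphic extension $u$ with
\[
 \int_{S\times B_t}|u|_h^2\,dV\leqslant\operatorname{vol}(B_t)\int_S|v|_h^2\,dV_S .
\]
\end{theorem}

\begin{theorem}[Demailly--Koll\'ar {\cite[Main Theorem 0.2]{dk}}]\label{thm:dk}
Let $\psi_\nu\to\psi$ in $L^1_{\mathrm{loc}}$ be plurisubharmonic functions on a neighborhood of a compact set $K$. If $e^{-(1+\eta)\psi}$ is integrable near $K$ for some $\eta>0$, then $e^{-\psi_\nu}\to e^{-\psi}$ in $L^1$ on a neighborhood of $K$.
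\end{theorem}

\subsection{The curvature of a quotient}

For a smooth metric and $u=\sum_j\partial_j\otimes u_j$, write $\Theta(u)=\sum_{j,k}\langle\Theta_{j\bar k}u_j,u_k\rangle$ for the Nakano form. Subscripts $t$ and $\bar t$, where $t\in\C^n$, denote differentiation or contraction in the direction $t$.

Let $E$ be the quotient of a hermitian bundle $W$ by a subbundle with second fundamental form $\beta$, and let $\widehat v\in W$ be the orthogonal lifting of $v\in E$. The Gauss--Codazzi formula \cite[Chapter V, \S14]{dembook} gives
\begin{align}
 \Theta_E(u)&=\Theta_W(\widehat u)+\sum_{j,k}\langle\beta_k^*u_j,\beta_j^*u_k\rangle,\label{equ:gc}\\
 \Theta(\det E)_{t\bar t}&=\sum_\alpha\Theta_W(t\otimes\widehat v_\alpha)+|\beta_t|^2,\label{equ:gcdet}
\end{align}
where $(v_\alpha)$ is an orthonormal basis of $E$.

\section{The rigidity theorem}\label{sec:rigid}

We first move the pole of each $h_\nu$ into a standard position. We then measure, scale by scale, how closely $h_\nu$ follows the pole of $h_A$ along the hypersurface $\det A=0$. At the first scale where it falls behind, there is a section of small norm on a transversal disc whose preimage under $A$ has a non-zero residue in $\ker A$. Theorem \ref{thm:ot} extends this section to a thin tube around a much larger piece of the hypersurface. The line $\ker A$ rotates along that piece, which forces the residue to grow faster than the $L^2$ estimate allows.

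Replacing $h_\nu$ and $H$ by their products with $e^{-C|x|^2}$, we may assume that $C=0$ in Theorem \ref{thm:rigid}. From now on the letter $C$ denotes varying constants. Since $A$ is generic, we can choose frames, and coordinates centered at $x_0$, such that
\[
 x=(Z,y)\in\C^4\times\C^{n-4},\qquad
 Z=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad A=Z\oplus\Id_{r-2}.
\]
The variable $y$ is absent if $n=4$. Set
\[
 w=\det Z,\qquad \gamma=\frac1{200(n+r)} .
\]

To a Griffiths semipositive metric $h$ we attach the functions
\[
 P=\tr\big(A^\sharp g(A^\sharp)^*\big),\qquad T=\tr(A^*hA).
\]
Both $P$ and $Te^\varphi=\tr(A^*g^\sharp A)$ are plurisubharmonic. For $h=h_A$ they are comparable to $|w|^2$. At points where $\varphi>-\infty$,
\begin{equation}\label{equ:P-norm}
 \frac Pr\leqslant\max_{u\ne0}\frac{|A^\sharp u|^2}{|u|_h^2}\leqslant P,\qquad |Af|_h^2\leqslant T|f|^2 .
\end{equation}
For $w\ne0$, the matrix $A^{-1}g(A^{-1})^*$ has trace $P/|w|^2$ and determinant $e^\varphi/|w|^2$, and its adjugate has trace $Te^\varphi/|w|^2$. Hence
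\begin{equation}\label{equ:P-controls}
 e^\varphi\leqslant|w|^2\Big(\frac P{|w|^2}\Big)^r,\qquad
 Te^\varphi\leqslant r|w|^2\Big(\frac P{|w|^2}\Big)^{r-1}.
\end{equation}

\subsection{Normalization}

The following lemma uses extension from a point close to the singularity. This device comes from the proofs of strong openness by Guan--Zhou \cite{gz-open} and Pham \cite{hiep}.

\begin{lemma}\label{lem:normal}
After passing to a subsequence, and applying holomorphic changes of coordinates and frames which depend on $\nu$ and tend to the identity, the following holds. There are a ball $B$ about $0$ and a constant $C_0$ such that $h_\nu\to h_A$ near $\overline B$ and every $h=h_\nu$ satisfies
\begin{align}
 &\int_BTe^{-\varphi/4}\,dV\leqslant C_0,\label{equ:H1}\\
 &\int_B\frac{e^{-(1-\gamma)\varphi}}{|x-(0,y_0)|^{2n-4}}\,dV\leqslant C_0
 \quad\text{for all }(0,y_0)\in\overline B.\label{equ:H2}
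\end{align}
\end{lemma}

\begin{proof}
1. We may assume that $h_\nu\to h_A$ almost everywhere. Fix a small ball $B'$ about $0$. For small $t>0$, choose a point $x_t$ of convergence with $|x_t|\leqslant2t$ and $|w(x_t)|\geqslant t^2/2$. Apply Theorem \ref{thm:ot} to the metric $h_\nu e^{-\varphi_\nu/4}$, the point $x_t$, and the columns of $A(x_t)$. For large $\nu$ we obtain holomorphic matrices $A_\nu$ on $B'$ with
\[
 A_\nu(x_t)=A(x_t),\qquad
 \int_{B'}\tr(A_\nu^*h_\nu A_\nu)e^{-\varphi_\nu/4}\,dV\leqslant\frac Ct ,
\]
where $C$ is independent of $t$ and $\nu$.

A subsequence of $(A_\nu)$ converges locally uniformly to a matrix $A_\infty$. By Fatou's lemma, $J=A^{-1}A_\infty$ satisfies $\int_{B'}|J|^2dV\leqslant C/t$. Therefore $J$ extends holomorphically across $\{w=0\}$. Since $J(x_t)=\Id$, the Cauchy estimates give $|J(0)-\Id|\leqslant Ct^{1/2}$. Fix $t$ so small that $J(0)$ is invertible. Replacing $A_\nu$ by $A_\nu J^{-1}$ on a smaller ball, we arrange that $A_\nu\to A$, while the integrals above remain bounded.

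2. Write $A_\nu$ in blocks $A_{jk}$ according to $\C^r=\C^2\oplus\C^{r-2}$. For large $\nu$ the block $A_{22}$ is invertible, and
\[
 A_\nu=\begin{bmatrix}\Id&A_{12}\\0&A_{22}\end{bmatrix}
 \begin{bmatrix}Z_\nu&0\\0&\Id\end{bmatrix}
 \begin{bmatrix}\Id&0\\A_{22}^{-1}A_{21}&\Id\end{bmatrix},
 \qquad Z_\nu=A_{11}-A_{12}A_{22}^{-1}A_{21}.
\]
The outer factors tend to the identity and $Z_\nu\to Z$. Take the columns of the first factor as a frame of $E$, and take $(Z_\nu,y)$ as coordinates. Since $h_A^{-1}$ is continuous, we still have $h_\nu\to h_A$ near a fixed closed ball $\overline B$, and now \eqref{equ:H1} holds.

3. The quadric $\{w=0\}\subset\C^4$ is smooth outside the origin. By homogeneity, $|w|^{-2\alpha}$ is therefore locally integrable for every $\alpha<1$. The function
\[
 |w|^{-2(1-\gamma)}|x-(0,y_0)|^{4-2n}
\]
is homogeneous of degree $4\gamma-2n>-2n$ about $(0,y_0)$. Hence its power $1+\eta$ is locally integrable for small $\eta>0$.

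Suppose that no constant satisfies \eqref{equ:H2} for all large $\nu$. Then the integrals tend to infinity along a subsequence, for some convergent sequence of points $(0,y_\nu)\in\overline B$. This contradicts Theorem \ref{thm:dk}, applied to $(1-\gamma)\varphi_\nu+(2n-4)\log|x-(0,y_\nu)|$.
\end{proof}

\subsection{The key estimate}

Choose a closed ball $Y\subset\C^{n-4}$ about $0$ with $\{0\}\times Y\subset B$. Put
\[
 m(x)=\max\big\{|w|,\ \|Z\|^6,\ \operatorname{dist}(y,Y)^6\big\},\qquad
 K_t=\{m\leqslant t^6\},\qquad M(t)=\max_{K_t}P .
\]
Let $0<s_0<1$ satisfy $K_{s_0}\subset B$. The function $M$ is nondecreasing and upper semicontinuous on $(0,s_0]$. For $h_A$ it is comparable to $t^{12}$.

\begin{proposition}\label{prop:key}
Let $0<\gamma'\leqslant\gamma$. There is $s_*\in(0,s_0)$, depending only on $n,r,\gamma',s_0$ and $C_0$, with the following property. If $h$ is Nakano semipositive near $\overline B$ and satisfies \eqref{equ:H1} and \eqref{equ:H2}, then there is no $s\in(0,s_*]$ such that $M(s)\geqslant s^{12}$ and
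\begin{equation}\label{equ:scale}
 M(t)\leqslant t^{12(1-\gamma)},\qquad M(t)\leqslant(t/s)^{12(1-\gamma')}M(s)
 \qquad\text{for all }t\in[s,s_0].
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $s$ is small and has these properties. All constants below depend only on the data listed in the statement. Write
\[
 \ell=\max\{|w|,s^6\}.
\]
We shall use the following symmetry. For constant $2\times2$ matrices $L_1,L_2$ with $|\det L_j|=1$, replace $h$ by
\begin{equation}\label{equ:symmetry}
 (L_1\oplus\Id)^*\,h(L_1ZL_2,y)\,(L_1\oplus\Id).
\end{equation}
The new functions $P$ and $T$ at $(Z,y)$ are comparable to the old ones at $(L_1ZL_2,y)$, with constants depending only on $\|L_1\|$ and $\|L_2\|$. If the $L_j$ are unitary, all the hypotheses are preserved exactly.

\smallskip
1. \emph{Choice of a transversal disc.}
Let $(Z_0,y_0)\in K_s$ be a point at which $P=M(s)$. Since $A^\sharp=0$ for $Z=0$, we have $Z_0\ne0$. Adding multiples of a non-zero column of $Z_0$ to the other column gives a complex line through $Z_0$ on which $w$ is constant. By the maximum principle on this line, we may assume that $\|Z_0\|=s$. By a unitary change \eqref{equ:symmetry}, we may then assume that
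\[
 Z_0=\diag(s,w_0/s),\qquad|w_0|\leqslant s^6 .
\]

On $\{a\neq0\}$ use the coordinates $(p,w)$, where $p=(a,b,c,y)$. Then $d=(w+bc)/a$ and $dV=|a|^{-2}dV_p\,dV_w$. Consider the box
\[
 \Pi=\{|a-s|<s/2,\ |b|<s/2,\ |c|<s/2,\ |y-y_0|<s\},
\]
whose volume is a constant multiple of $s^{2n-2}$. On $\Pi'=\Pi\times\{|w|<s^3\}$ we have $|Z|\leqslant2s$, and hence $m\leqslant2^6\ell$. Taking $t=2\ell^{1/6}$ in \eqref{equ:scale} gives
\begin{equation}\label{equ:P-box}
 P\leqslant C\ell^{2-2\gamma},\qquad P\leqslant C(\ell/s^6)^{2-2\gamma'}M(s)\qquad\text{on }\Pi'.
\end{equation}
By \eqref{equ:P-controls}, $Te^\varphi\leqslant C\ell^{2-2(r-1)\gamma}$ on the part of $\Pi'$ where $|w|\geqslant s^6$. The maximum principle in $w$ extends this bound to all of $\Pi'$. Thus
\[
 T\ell^{-2}\leqslant Cs^{-12(r-1)\gamma}e^{-\varphi}\qquad\text{on }\Pi'.
\]

We split $\Pi'$ into two parts. Where $e^\varphi\geqslant s^{8n+32}$, the last inequality and the choice of $\gamma$ give
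\[
 T\ell^{-2}\leqslant Cs^{-(12r+8n+20)\gamma}e^{-(1-\gamma)\varphi}\leqslant Cs^{-1/10}e^{-(1-\gamma)\varphi}.
\]
Where $e^\varphi<s^{8n+32}$, we have $T\ell^{-2}\leqslant s^{2n-4}Te^{-\varphi/4}$. Since $|x-(0,y_0)|\leqslant3s$ on $\Pi'$, it follows from \eqref{equ:H1} and \eqref{equ:H2} that $\int_{\Pi'}T\ell^{-2}dV\leqslant Cs^{2n-4-1/10}$. Equivalently,
\begin{equation}\label{equ:average}
 \frac1{\operatorname{vol}\Pi}\int_\Pi\Big(\int_{|w|<s^3}T\ell^{-2}\,dV_w\Big)dV_p\leqslant Cs^{-1/10}.
\end{equation}

On $\Pi\times\{|w-w_0|<s^6\}$ the mean of $P$ is at least its value $M(s)$ at the center, while $P\leqslant CM(s)$ by \eqref{equ:P-box}. Hence $P\geqslant M(s)/2$ on a fixed proportion of this set. Applying Chebyshev's inequality to \eqref{equ:average}, we find $p_1=(a_1,b_1,c_1,y_1)\in\Pi$ and $|w_1|<2s^6$ such that $\varphi(p_1,w_1)>-\infty$ and
\begin{equation}\label{equ:disc}
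 P(p_1,w_1)\geqslant\frac{M(s)}C,\qquad
 \int_\Gamma T\ell^{-2}\,dV_w\leqslant Cs^{-1/10},
\end{equation}
where $\Gamma=\{p_1\}\times\{|w|<s^3\}$.

Finally, apply \eqref{equ:symmetry} with
\[
 L_1=\begin{bmatrix}1&0\\c_1/a_1&1\end{bmatrix},\qquad
 L_2=\begin{bmatrix}1&b_1/a_1\\0&1\end{bmatrix}.
\]
The entries of these matrices are bounded by $1$. We may therefore assume that $b_1=c_1=0$. The estimates \eqref{equ:P-box} on $\Gamma$ and \eqref{equ:disc} remain valid with new constants. The first inequality in \eqref{equ:scale}, with $t$ a constant multiple of $s^{1/2}$, also gives
\begin{equation}\label{equ:P-tube}
 P\leqslant Cs^{6-6\gamma}\quad\text{whenever}\quad
 |w|\leqslant s^3,\ |Z|\leqslant3s^{1/2},\ |y-y_1|\leqslant s^{1/2}.
\end{equation}

\smallskip
2. \emph{A section of small norm on the disc.}
On $\Gamma$ we have $A=\diag(a_1,w/a_1,1,\ldots,1)$. Let $e_2$ be the second standard basis vector, and let $v=e_2/a_1$, so that $A^{-1}v=e_2/w$. We claim that
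\begin{equation}\label{equ:v}
 \int_\Gamma|v|_h^2\,dV_w\leqslant Cs^{-1/10}.
\end{equation}
Since $|v|_h^2\leqslant T/|w|^2$, the integral over $\{|w|\geqslant s^6\}$ is controlled by \eqref{equ:disc}. It remains to treat the inner disc.

By \eqref{equ:P-norm} and \eqref{equ:disc}, there is a vector $v_1$ at $w_1$ with $|A^\sharp v_1|=1$ and $|v_1|_h^2\leqslant C/M(s)$. The restriction of $h$ to the line containing $\Gamma$ is Griffiths semipositive. Apply Theorem \ref{thm:ot} on $\Gamma$ with $\sigma=w-w_1$. Since $|\sigma|\leqslant3\ell$ and $t^2\log^2t$ increases on $(0,e^{-1})$, we obtain a holomorphic section $u$ on $\Gamma$ with $u(w_1)=v_1$ and
\begin{equation}\label{equ:u}
 \int_\Gamma|u|_h^2\ell^{-2}\,dV_w\leqslant\frac{C\log^2s}{M(s)}.
\end{equation}
Write $u=\kappa v+Af$, with $\kappa\in\C$ and $f$ holomorphic on $\Gamma$. Then
\[
 A^\sharp u=\kappa e_2+wf .
\]
On the annulus $\Gamma'=\{s^3/2<|w|<s^3\}$, the functions $\kappa e_2/w$ and $f$ are orthogonal in the unweighted $L^2$ space, and $P\leqslant Cs^{-6+6\gamma'}M(s)$ by \eqref{equ:P-box}. Using \eqref{equ:P-norm} and \eqref{equ:u}, we get
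\[
 \int_{\Gamma'}|f|^2dV_w\leqslant\int_{\Gamma'}\frac{|A^\sharp u|^2}{|w|^2}\,dV_w
 \leqslant\int_{\Gamma'}P|u|_h^2\ell^{-2}\,dV_w\leqslant Cs^{-6+6\gamma'}\log^2s .
\]
The Cauchy estimate now gives $|f|^2\leqslant Cs^{-12+6\gamma'}\log^2s$ for $|w|\leqslant2s^6$. For small $s$ it follows that $|f|\leqslant s^{-6}/4$ there. Since $|\kappa e_2+w_1f(w_1)|=1$, we have $|\kappa|\geqslant1/2$. Consequently
\[
 |v|_h^2\leqslant8\big(|u|_h^2+T|f|^2\big)\leqslant8\big(s^{12}|u|_h^2+T\big)\ell^{-2}
 \qquad\text{for }|w|<s^6 .
\]
Integrating, and using \eqref{equ:disc}, \eqref{equ:u} and $M(s)\geqslant s^{12}$, we obtain \eqref{equ:v}.

\smallskip
3. \emph{Extension to a tube.}
Put $R=s^{1/2}$ and $\rho=s^{5/2}$. The product domain
\[
 \Omega=\{(a,b,\zeta,w,y):\ \rho<|a|<R,\ |b|<R,\ |\zeta|<1,\ |w|<s^3,\ |y-y_1|<R\}
\]
is pseudoconvex. It is mapped biholomorphically onto an open subset of $B$ by
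\[
 Z=\begin{bmatrix}a&b\\ \zeta a&\zeta b+w/a\end{bmatrix}.
\]
Here $|w/a|<R$, so $|Z|\leqslant3R$ and \eqref{equ:P-tube} holds on $\Omega$. In this step, $dV$ is the Lebesgue measure in the product coordinates.

The disc $\Gamma$ is the zero set in $\Omega$ of
\[
 \sigma=\frac1{10}\Big(\frac{a-a_1}R,\ \frac bR,\ \zeta,\ \frac{y-y_1}R\Big).
\]
The metric $h/|a|$ is Nakano semipositive on $\Omega$, because $\log|a|$ is pluriharmonic there. By Theorem \ref{thm:ot}, \eqref{equ:v} and $|a_1|\geqslant s/2$, the section $v$ has a holomorphic extension $U=(U_1,\ldots,U_r)$ to $\Omega$ with
\[
 \int_\Omega\frac{|U|_h^2}{|a|}\,dV\leqslant CR^{2n-4}s^{-11/10}.
\]
The first component of $A^\sharp U$ is the holomorphic function
\[
 \Phi=(\zeta b+w/a)U_1-bU_2 .
\]
By \eqref{equ:P-norm} and \eqref{equ:P-tube},
\begin{equation}\label{equ:Phi}
 \int_\Omega\frac{|\Phi|^2}{|a|}\,dV\leqslant CR^{2n-4}s^{6}s^{-6/5}.
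\end{equation}

Let $q(a)=U_2(a,0,0,0,y_1)$. For fixed $a$, the coefficient of the monomial $b$ in the Taylor expansion of $\Phi$ in $(b,\zeta,w,y-y_1)$ is $-q(a)$. The monomials are mutually orthogonal, and the squared norm of $b$ is a constant multiple of $R^{2n-4}s^6$. Thus \eqref{equ:Phi} implies
\[
 I:=\int_{\rho<|a|<R}\frac{|q(a)|^2}{|a|}\,dV_a\leqslant Cs^{-6/5}.
\]
There is a circle with radius in $(R/2,R)$ on which the mean of $|q|^2$ is at most $CI/R$. There is also one with radius in $(\rho,2\rho)$ on which the mean is at most $CI/\rho$. Since $s/2<|a_1|<3s/2$, Cauchy's formula between these circles gives
\[
 |q(a_1)|^2\leqslant C\Big(\frac IR+\frac{\rho^2}{s^2}\cdot\frac I\rho\Big)\leqslant Cs^{-17/10}.
\]
On the other hand, $U=v$ on $\Gamma$, so $|q(a_1)|^2=|a_1|^{-2}\geqslant\frac49s^{-2}$. These inequalities are incompatible for small $s$.
\end{proof}

\subsection{Proof of the rigidity theorem}

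\begin{proof}[Proof of Theorem \ref{thm:rigid}]
It suffices to show that every subsequence has a further subsequence for which the conclusion holds. We may therefore use the normalization of Lemma \ref{lem:normal}, with $B$ so small that it corresponds to a subset of $V$ for all large $\nu$.

For $h_A$ the function $P$ is continuous and at most $C|w|^2$. Choose $s_0$ so small that the function $M$ of $h_A$ satisfies $M(t)\leqslant\frac12t^{12(1-\gamma)}$ on $(0,s_0]$. Let $s_*$ be given by Proposition \ref{prop:key} with $\gamma'=\gamma$. By Hartogs' lemma, for all large $\nu$ the function $M$ of $h_\nu$ satisfies
\begin{equation}\label{equ:barrier}
 M(t)\leqslant t^{12(1-\gamma)}
\end{equation}
on $[s_*,s_0]$. Fix such a $\nu$ and write $h=h_\nu$.

We first show that \eqref{equ:barrier} holds on all of $(0,s_0]$. Otherwise, let $s\leqslant s_*$ be the supremum of the values of $t$ at which it fails. Since $M$ is nondecreasing, $M(s)=s^{12(1-\gamma)}$. Then \eqref{equ:scale} holds with $\gamma'=\gamma$, contrary to Proposition \ref{prop:key}.

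Next let $0<\gamma'\leqslant\gamma$. We claim that $M(t)t^{-12(1-\gamma')}$ is bounded on $(0,s_0]$. Otherwise, let $s$ be a point where this function attains its maximum on $[s',s_0]$. As $s'\to0$, the maximum tends to infinity and $s\to0$. Such an $s$ satisfies \eqref{equ:scale} and eventually $M(s)\geqslant s^{12}$. This again contradicts Proposition \ref{prop:key}.

Let $y\in Y$, let $t$ be small, and suppose that $Z/t$ is unitary. Then $m=|w|=t^2$, so the claim gives $P\leqslant Ct^{4-4\gamma'}$. By \eqref{equ:P-controls},
\[
 e^{\varphi(Z,y)}\leqslant Ct^{4-4r\gamma'},
\]
where $C$ now depends on $h$ and $\gamma'$. By the singular value decomposition, every $Z$ with $\|Z\|\leqslant t$ lies in a bidisc whose distinguished boundary consists of such matrices. The maximum principle therefore gives $e^\varphi\leqslant C\|Z\|^{4-4r\gamma'}$ for small $Z$ and $y\in Y$. Letting $\gamma'\to0$, we conclude that $\varphi$ has Lelong number at least $4$ at every point $(0,y)$ with $y$ in the interior of $Y$.
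\end{proof}

\section{Smoothing in corank one}\label{sec:smoothing}

By the theorem of Demailly--Skoda \cite{ds}, a Griffiths semipositive metric becomes Nakano semipositive after multiplication by its determinant. We refine their estimate in a situation where an arbitrarily small power of the determinant suffices. We may assume that $r\geqslant2$.

At a given point, choose a holomorphic frame of $F$ in which $H=\Id$ and $dH=0$. Constant unitary changes of the frames of $E$ and $F$ bring $A$ to the form
\[
 A=\diag(\lambda_1,\ldots,\lambda_r),\qquad\lambda_1\geqslant\cdots\geqslant\lambda_r\geqslant0,
\]
at that point. Let $A_t'$ be the off-diagonal part of the derivative $A_t$ in these frames.

\begin{proposition}\label{prop:smoothing}
Let $\delta>0$, let $\psi$ be a smooth function, and put $G=AH^{-1}A^*+e^\psi\Id$. Suppose that at the given point $\lambda_{r-1}>0$ and
\begin{equation}\label{equ:psi}
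 \psi_{t\bar t}\geqslant\frac{1+\delta}{\delta^2}\cdot\frac{|A_t'|^2}{\lambda_{r-1}^2}
 \qquad\text{for all }t\in\C^n .
\end{equation}
Then $G^{-1}(\det G)^{-\delta}$ is Nakano semipositive at this point.
\end{proposition}

\begin{proof}
The metric $G^{-1}$ is the quotient of the metric of $W=(F,H)\oplus(\C^r,e^{-\psi})$ under $(f,v)\mapsto Af+v$. The bundle $W$ is Nakano semipositive at the point. The kernel consists of the vectors $(f,-Af)$. For constant $f$, the covariant derivative of this section is $(0,-(A_t-\psi_tA)f)$.

Put $\mu_\alpha=\lambda_\alpha^2+e^\psi$. The vectors $v_\alpha=\mu_\alpha^{1/2}e_\alpha$ form an orthonormal basis of $E$. The vectors $e^{\psi/2}\mu_\alpha^{-1/2}(e_\alpha,-Ae_\alpha)$ form one of the kernel. In these bases the second fundamental form has the entries
\[
 (\beta_t)_{\alpha\alpha'}=-\frac{e^{\psi/2}(A_t-\psi_tA)_{\alpha\alpha'}}{(\mu_\alpha\mu_{\alpha'})^{1/2}} .
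\]
Let $\beta^0$ and $\beta^1$ be its diagonal and off-diagonal parts. The term $\psi_tA$ is diagonal, so
\begin{equation}\label{equ:offdiag}
 |\beta_t^1|^2\leqslant\frac{e^\psi}{\mu_r}\cdot\frac{|A_t'|^2}{\lambda_{r-1}^2}.
\end{equation}
The second component of $\widehat v_r$ has squared norm $e^\psi/\mu_r$. Hence \eqref{equ:gcdet} gives
\begin{equation}\label{equ:detlower}
 \Theta(\det E)_{t\bar t}\geqslant|\beta_t^0|^2+\frac{e^\psi}{\mu_r}\psi_{t\bar t}.
\end{equation}

Now let $u=\sum_\alpha t^\alpha\otimes v_\alpha$ with $t^\alpha\in\C^n$. The last term of \eqref{equ:gc} is the sum over $i,j\in\{0,1\}$ of
\[
 N_{ij}=\sum_{\alpha,\alpha'}\big\langle(\beta^i_{t^{\alpha'}})^*v_\alpha,\ (\beta^j_{t^\alpha})^*v_{\alpha'}\big\rangle .
\]
Only the terms with $\alpha=\alpha'$ contribute to $N_{00}$, so $N_{00}\geqslant0$. Put $b_i=\sum_\alpha|\beta^i_{t^\alpha}|^2$. The Cauchy--Schwarz inequality gives $|N_{ij}|\leqslant(b_ib_j)^{1/2}$. Therefore
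\[
 \Theta_E(u)\geqslant-2(b_0b_1)^{1/2}-b_1\geqslant-\delta b_0-\Big(1+\frac1\delta\Big)b_1 .
\]
The factor $(\det G)^{-\delta}$ adds $\delta\sum_\alpha\Theta(\det E)_{t^\alpha\bar t^\alpha}$ to the Nakano form. By \eqref{equ:psi}, \eqref{equ:offdiag} and \eqref{equ:detlower}, this is at least $\delta b_0+(1+1/\delta)b_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $A$ has corank at most $1$ on a closed ball. There $\lambda_{r-1}$ is bounded below and the covariant derivative of $A$ is bounded. Hence \eqref{equ:psi} holds for $\psi=C_\delta|x|^2+\log\varepsilon$, with $C_\delta$ independent of $\varepsilon>0$. Let first $\varepsilon\to0$ and then $\delta\to0$. The matrices $G(\det G)^\delta$ tend to $h_A^{-1}$ in $L^1$ on the ball, so a diagonal sequence gives the required approximation. This proves $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.

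If $A$ is generic of corank at least $2$ at $x_0$, then every neighborhood of $x_0$ contains a point where it is generic of corank $2$. Smooth metrics have zero Lelong numbers, so Theorem \ref{thm:rigid} gives $(1)\Rightarrow(3)$.

Finally, let $n\leqslant3$. The matrices of corank at least $2$ form a variety of codimension $4$. Thus $A+A_0$ has corank at most $1$ everywhere, for almost every constant matrix $A_0$. By the first paragraph, $h_{A+A_0}$ is a limit of smooth Nakano semipositive metrics on any fixed ball which is relatively compact in $D$. Let $A_0\to0$ and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
Assume that $\delta\leqslant1$, and take $A=Z$, $H=\Id$ and $\psi=N\log|Z|^2$. By unitary invariance, it suffices to check \eqref{equ:psi} at $Z=\diag(\lambda_1,\lambda_2)\ne0$. The off-diagonal part $t'$ of a tangent vector $t$ is orthogonal to $Z$. Therefore
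\[
 \psi_{t\bar t}\geqslant\frac{N|t'|^2}{|Z|^2}\geqslant\frac{N|t'|^2}{2\lambda_1^2},
\]
and \eqref{equ:psi} holds. Thus $k_\delta=G^{-1}(\det G)^{-\delta}$ is Nakano semipositive outside $0$. Its inverse is continuous, so it is Griffiths semipositive on $\C^4$. By Lemma \ref{lem:removal} it is Nakano semipositive on $\C^4$.

Suppose that $k_\delta$ is smoothable at $0$ for a sequence $\delta\to0$, with corresponding values of $N$. For each $\delta$, choose $\tau\in(0,1)$ so small that the smoothing is defined on $\{|Z|<\tau\}$ and its constant satisfies $C\tau^2\leqslant1$. Then $\tau^{2+4\delta}k_\delta(\tau Z)$ is a limit on the unit ball of smooth metrics whose products with $e^{-|Z|^2}$ are Nakano semipositive. Its inverse is $G_\tau(\det G_\tau)^\delta$, where
\[
 G_\tau=ZZ^*+\tau^{2N-2}|Z|^{2N}\Id .
\]
As $\delta\to0$, this inverse tends to $ZZ^*$ in $L^1$ on the unit ball. A diagonal sequence then shows that $h_Z$ is smoothable at $0$, contrary to Theorem \ref{thm:criterion}.
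\end{proof}

\section{Connection between approximation from below and $L^2$ division}\label{sec:division}

In \cite{lmnz2}, optimal $L^2$ extension is derived from Skoda's division estimate. Here we pass from extension to division, a direction introduced by Ohsawa \cite{ohsawa}. Approximation from below makes the optimal extension theorem available on submanifolds contained in the polar set of $h_A$. This solves the division problem for $A|_S$ with constant $1$ in place of Skoda's $1+1/\varepsilon$, and without his additional weight. The orthogonal decomposition of a lifting, as in \cite[Proposition 2.1]{lmnz2}, then forces the second fundamental form to vanish.

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Multiplying all metrics by $e^{-C|x|^2}$ does not change orthogonal complements. We may therefore assume that the smooth metrics $h_\nu\leqslant h_A$ are Nakano semipositive. We may also assume that they converge almost everywhere. Choose coordinates $(x',x'')$ and shrink $S$ so that it is a small ball in $\{x''=0\}$, with all data defined near $\overline S$.

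Let $f$ be a constant section of $F$, and let $f^\perp$ be the orthogonal projection of $f|_S$ onto $(\ker A)^\perp$. We must show that $f^\perp$ is holomorphic. The inequality $A^*h_\nu A\leqslant H$ holds almost everywhere, and hence everywhere by continuity. Thus the holomorphic section $v=Af=Af^\perp$ on $S$ satisfies
\[
 |v|_{h_\nu}\leqslant|f^\perp|_H .
\]

Fix a small $t>0$ and extend $v$ to $S\times B_t$ by Theorem \ref{thm:gz}, applied to $h_\nu$. By Montel's theorem and Fatou's lemma, a subsequence of these extensions converges to an extension $u_t$ with
\[
 \int_{S\times B_t}|A^{-1}u_t|_H^2\,dV\leqslant\operatorname{vol}(B_t)\int_S|f^\perp|_H^2\,dV_S .
\]
The section $f_t=A^{-1}u_t$ is square integrable, so it extends holomorphically across $\{\det A=0\}$. It satisfies $Af_t=v$ on $S$. Since $H(x',0)\leqslant(1+Ct)H(x',x'')$ for $|x''|<t$, the mean value inequality in $x''$ gives
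\[
 \int_S|f_t|_H^2\,dV_S\leqslant(1+Ct)\int_S|f^\perp|_H^2\,dV_S .
\]
On $S$ the difference $f_t-f^\perp$ lies in $\ker A$ and is orthogonal to $f^\perp$. Hence
\[
 \int_S|f_t-f^\perp|_H^2\,dV_S\leqslant Ct\int_S|f^\perp|_H^2\,dV_S .
\]
Letting $t\to0$, we see that $f^\perp$ is an $L^2$ limit of holomorphic sections, so it is holomorphic. These sections span $(\ker A)^\perp$, which proves the first assertion.

For the matrix \eqref{equ:example} and $S=\{x_2=0\}$, the projection of the first basis vector is
\[
 \frac{(1,\bar x_1,0,\ldots,0)}{1+|x_1|^2}.
\]
It is not holomorphic on any open subset of $S$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:criterion}, four is the smallest dimension in which a metric of the form $h_A$ can fail to be smoothable. We do not know whether every Nakano semipositive singular metric in dimension two or three is smoothable by a sequence that is not required to lie below it.
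\end{remark}

\end{document}
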